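\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Divided Powers, Local Cohomology, and Depth of Specht Ideals of Two-Rowed Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

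\begin{abstract}
We compute the depth, projective dimension and regularity of the Specht ideal of every two-rowed partition over every field. In characteristic $p$, the depth for a second row of length $k+1$ is read off from the base $p$ digits of $k$. The formulas come from a description of all the local cohomology modules in terms of Betti numbers over a divided power algebra. This description also covers the partitions $(k,k,1)$ and all shifted Specht ideals. From it we determine which shifted Specht ideals are sequentially Cohen--Macaulay, and we find the depth and associated primes of the Specht-monomial ideals.
\end{abstract}

\section{Introduction}

Let $\F$ be a field of characteristic $p\geq 0$, and let $R=\F[x_1,\ldots,x_n]$ be standard graded, with irrelevant ideal $\fm$. The Specht polynomial of a tableau is the product of the Vandermonde determinants of its columns, and the Specht polynomials of a shape $\lambda\vdash n$ generate the Specht ideal of $\lambda$. Following McDaniel and Watanabe \cite{MW}, we write $\fa(n,k,k)$ for the Specht ideal of $(n-k,k)$. For $k\geq2$ we also let $\fa(2k-1,k,k)$ stand for the Specht ideal of $(k-1,k-1,1)$.

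These ideals are perfect in characteristic zero, but need not be perfect in small characteristic. We measure the failure exactly. If $p>0$ and $N\geq0$ has base $p$ expansion $N=\sum_r a_rp^r$, put
\[
\delta(N)=a_0+\sum_{r\geq1}\max(2a_r-1,0),
\]
and put $\delta(N)=N$ if $p=0$. For $p>0$ we have $\delta(N)\leq N$, with equality if and only if $N<p$. For $p=2$, the function $\delta$ is the binary digit sum. In geometric language the answer is the following.

\begin{proposition}\label{prop:geom}
Let $2\leq h\leq n$ with $h>n/2$, and let $X_{n,h}\subset\mathbb A^n_\F$ be the reduced union of the linear subspaces on which some $h$ coordinates agree.
\begin{enumerate}
\item The coordinate ring of $X_{n,h}$, which has dimension $1+n-h$, has depth $1+\delta(n-h)$.
\item At a point whose largest set of equal coordinates has $h+l$ elements, the dimension of the local ring exceeds its depth by $l-\delta(l)$.
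\item If $p=0$ or $p>n-h$, then $X_{n,h}$ is Cohen--Macaulay. Otherwise its non-Cohen--Macaulay locus and its non-$(S_2)$ locus both equal $X_{n,h+p}$.
\end{enumerate}
\end{proposition}

In characteristic zero, Cohen--Macaulayness is due to Etingof, Gorsky and Losev \cite[Proposition 3.11]{EGL}, and minimal free resolutions are given in \cite{BGS,SY2}. Yanagawa \cite{Y} identified the ideals of these arrangements with the Specht ideals above. He showed that, apart from hooks, which are perfect over every field, no other shape can have a perfect Specht ideal. He also conjectured that for $n\geq2k+1$ the ideal $\fa(n+1,k+1,k+1)$ is perfect exactly when $p=0$ or $p\geq k+1$ \cite[Conjecture 5.5]{Y}. The main theorem of McDaniel and Watanabe \cite[Theorem 1.2]{MW} gives perfection in that range and imperfection for $k=p$. Shibata and Yanagawa \cite{SY} found the Hilbert series over every field, and the regularity when the ideal is perfect. They remarked that they knew no Specht ideal whose quotient satisfies $(S_2)$ without being Cohen--Macaulay.

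Our main theorem gives the homological invariants with no restriction on the prime $p$.

\begin{theorem}\label{thm:main}
Let $p>0$, $k\geq1$ and $n\geq 2k$, and let $A=\F[x_1,\ldots,x_{n+1}]/\fa(n+1,k+1,k+1)$. Then
\[
\depth A=1+\delta(k),\qquad \pd A=n-\delta(k),\qquad
\reg A=k+\left\lfloor\frac kp\right\rfloor+\left\lceil\frac kp\right\rceil .
\]
\end{theorem}

The ideal has grade $n-k$, so the criterion conjectured by Yanagawa is the case $\delta(k)=k$. The depth is far from monotone in $k$: it returns to $2$ at every power of $p$. Here are its first values.
\[
\begin{array}{c|ccccccccc}
k&1&2&3&4&5&6&7&8&9\\ \hline
p=0&2&3&4&5&6&7&8&9&10\\
p=2&2&2&3&2&3&3&4&2&3\\
p=3&2&3&2&3&4&4&5&6&2
\end{array}
\]

We prove Theorem \ref{thm:main} within the whole family of \emph{shifted Specht ideals} of \cite{MW}. For $0\leq k\leq d\leq n-k$, the ideal $\fa(n,k,d)$ is generated by the products
\begin{equation}\label{eq:gens}
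(x_{i_1}-x_{i'_1})\cdots(x_{i_k}-x_{i'_k})\cdot x_{i_{k+1}}\cdots x_{i_d}
\end{equation}
with $k+d$ distinct indices. Call $(n,k,d)$ \emph{admissible} if $1\leq k\leq d\leq n-k$, or if $d=k\geq2$ and $n=2k-1$. We write $j=d-k$ for the shift. When $p>0$, define for $s\geq0$
\[
j_s=p^s\left\lceil \frac{j}{p^s}\right\rceil,\qquad
\delta_s\Big(\sum_r a_rp^r\Big)=\sum_{r\leq s}a_rp^r+\sum_{r>s}\max(2a_r-1,0),
\]
where the $a_r$ are again base $p$ digits. Put $\delta_s(N)=\infty$ for $N<0$, and let $\Sigma=\{s\geq0\mid j_s<j_{s+1}\}$. Thus $\delta_0=\delta$, and $\Sigma$ is empty when $j=0$.

For $d\geq k+2$ the ideal has components of two dimensions, so the appropriate analogue of perfection is the sequentially Cohen--Macaulay property.

\begin{theorem}\label{thm:shifted}
Let $(n,k,d)$ be admissible and let $A=R/\fa(n,k,d)$.
\begin{enumerate}
\item If $p>0$, then $\depth A$ is the least of the numbers
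\[
1+\delta(k-1),\qquad 1+\delta_s(d-1-j_s),\qquad 2+\delta_s(d-1-j_{s+1})\qquad(s\in\Sigma).
\]
\item If $p>0$ and $k\geq2$, then
\[
\reg A=d-1+\left\lfloor\frac{d-1}p\right\rfloor-\left\lfloor\frac{j}p\right\rfloor+\left\lceil\frac{k-\varepsilon}p\right\rceil,
\]
where $\varepsilon=1$ if $p\mid j$ and $\varepsilon=0$ otherwise.
\item For every $p\geq0$ the following are equivalent: $A$ is sequentially Cohen--Macaulay; $\depth A=k$; the product $(d-1)(d-2)\cdots(d-k+1)$ is nonzero in $\F$.
\end{enumerate}
\end{theorem}

All of this follows from a description of local cohomology. For a finitely generated graded $R$-module $M$, put
\[
K^m(M)=\Ext_R^{n-m}(M,R(-n)),
\]
the graded dual of $H^m_\fm(M)$. If $M$ is Cohen--Macaulay of dimension $f$, put $\omega(M)=K^f(M)$. Adjoin a variable $t$, and set $S=R[t]$ and $y_i=x_i-t$. Let $\fm^{(e)}\subset R$ and $(y)^{(e)}\subset S$ be generated by the square-free monomials of degree $e$ in the $x_i$ and in the $y_i$, respectively; for $e\leq0$ they are the unit ideals. The $R$-modules
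\[
Y_f=S/(y)^{(f)}\quad(1\leq f\leq n),\qquad Z_f=R/\fm^{(f+1)}\quad(0\leq f\leq n-1)
\]
are Cohen--Macaulay of dimension $f$. Finally, let $D$ be the divided power algebra over $\F$ in one variable of degree one, and set
\[
b_{i,w}=\dim\Tor_i^D(\F,\F)_w,\qquad c_{i,w}=\dim\Tor_i^D(D/D_{\geq j},\F)_w .
\]
Lemma \ref{lem:series} gives the generating functions of these numbers in closed form. Note that all $c_{i,w}$ vanish when $j=0$.

\begin{theorem}\label{thm:LC}
Let $(n,k,d)$ be admissible. Over any field and for every $m$, the module $K^m(R/\fa(n,k,d))$ has a finite filtration by graded submodules whose successive quotients are, in some order,
\[
\omega(Y_f)(d-f)^{\oplus b_{m-f,\,k-f}}\quad(1\leq f\leq k),\qquad
\omega(Z_f)(d-1-f)^{\oplus c_{m-f,\,d-1-f}}\quad(0\leq f\leq d-1).
\]
\end{theorem}

Together with Lemma \ref{lem:YZ}, this gives the Hilbert series of every local cohomology module. It also applies to the \emph{Specht-monomial ideals} $I(n,k)=\fa(n,k,k)+\fm^{(k+1)}$, which by \cite[Theorem 1.8]{MW} are perfect exactly when $p=0$ or $p\geq k+1$.

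\begin{theorem}\label{thm:SM}
Let $k\geq1$ and $n\geq2k+1$. Then $\depth R/I(n,k)=\delta(k)-1$. The associated primes of $I(n,k)$ are the ideals generated by $n-k+l$ of the variables, where $1\leq l\leq k$ and $l$ is $1$ or a power of $p$.
\end{theorem}

The method is as follows. A point of $X_{n,h}$ with $h>n/2$ has a unique majority value $t$. Adjoining $t$ to the coordinate ring turns it into a Stanley--Reisner ring in the variables $y_1,\ldots,y_n,t$. To remove $t$ again we use the Hasse derivatives in $t$, which span a copy of $D$. On polynomials in the $y_i$ they are, up to sign, the divided powers of the lowering operator through which the weak Lefschetz property enters \cite{MW}. The minimal free resolution of $\F$ over $D$ then yields a finite right resolution of $R/\fa(n,k,d)$ by quotients of $S$ by monomial ideals. A comparison of supports shows that nothing cancels when local cohomology is computed from it.

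The variables $y_i$ are modelled on a change of coordinates in \cite{Y,MW}. Filtering a Specht ideal by the degree in one variable is a device from \cite{SY,MOY}, and cutting out a ring by conditions on derivatives is in the spirit of the quasi-invariants used in \cite{BCES}. We do not determine the individual graded Betti numbers. Nor do we treat $h\leq n/2$, where the majority value is lost.

Section \ref{sec:prelim} collects the facts we quote about Specht ideals and square-free monomial ideals. Section \ref{sec:D} contains the computations over $D$, and Section \ref{sec:res} constructs the resolution. In Section \ref{sec:proofs} we first deduce the other results from Theorem \ref{thm:LC}, and then prove that theorem.

\section{Shifted Specht Ideals and Square-Free Monomial Ideals}\label{sec:prelim}

For a nonempty set $H\subseteq\{1,\ldots,n\}$, let $P_H=(x_a-x_b\mid a,b\in H)$. This prime ideal contains no monomial, and $\dim R/P_H=n-|H|+1$. The only result on Specht ideals that we need is their prime decomposition.

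\begin{fact}\label{fact:dec}
Over any field, if $(n,k,d)$ is admissible, then
\[
\fa(n,k,d)=\fm^{(d)}\cap\bigcap_{|H|=n-k+1}P_H .
\]
When $d=k$, the term $\fm^{(d)}$ may be omitted.
\end{fact}

For $d=k$ this is \cite[Proposition 2.4, Theorems 3.1 and 4.2]{Y}; the term $\fm^{(k)}$ is redundant because each of its minimal primes $(x_a\mid a\in H)$ contains $P_H$. The case $d>k$ then follows from \cite[Theorem 1.6]{MW}.

For $1\leq f\leq n$, the ideal $(y)^{(f)}$ is the intersection of the primes $(y_a\mid a\in H)$ with $|H|=n-f+1$. Such a prime equals $P_HS+(t-x_a)$ for any $a\in H$. Hence
\begin{equation}\label{eq:contract}
(y)^{(f)}\cap R=\bigcap_{|H|=n-f+1}P_H .
\end{equation}

\begin{lemma}\label{lem:YZ}
The modules $Y_f$, $Z_f$, $\omega(Y_f)$ and $\omega(Z_f)$ are finitely generated Cohen--Macaulay $R$-modules of dimension $f$.
\begin{enumerate}
\item The associated primes of $\omega(Y_f)$ are the $P_H$ with $|H|=n-f+1$. Those of $\omega(Z_f)$ are the ideals generated by $n-f$ variables.
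\item The Hilbert series of $\omega(Z_f)$ is
\[
\eta_f(q)=\sum_{i=0}^f\binom ni\binom{n-i-1}{f-i}\Big(\frac q{1-q}\Big)^i,
\]
and that of $\omega(Y_f)$ is $\frac{q}{1-q}\,\eta_{f-1}(q)$. In particular, $\omega(Z_f)$ has initial degree $0$ and $\omega(Y_f)$ has initial degree $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $Z_f$ is the Stanley--Reisner ring of the complex of all subsets of $\{1,\ldots,n\}$ of size at most $f$. The link of a face of size $i$ is a skeleton of a simplex. Its reduced homology is concentrated in the top dimension, where it has rank $\binom{n-i-1}{f-i}$. Hochster's formula \cite[Theorem 5.3.8]{BH} gives both Cohen--Macaulayness and the series $\eta_f$.

As a graded ring, $Y_f$ is a polynomial ring in $t$ over a copy of $Z_{f-1}$. It is finite over $R$, since $y_1\cdots y_f$ is monic in $t$ up to sign. Its local cohomology at $\fm$ is therefore its local cohomology at the irrelevant ideal of $S$. This gives Cohen--Macaulayness and the Hilbert series of $\omega(Y_f)$.

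If $M$ is Cohen--Macaulay, then $\omega(M)$ is Cohen--Macaulay with the same support \cite[Theorem 3.3.10]{BH}. With \eqref{eq:contract}, this proves (1).
\end{proof}

\section{Divided Powers}\label{sec:D}

Let $\partial_a\colon S\to S$ be the $R$-linear map with $\partial_at^l=\binom la t^{l-a}$. These Hasse derivatives satisfy
\[
\partial_a(gg')=\sum_{b=0}^a\partial_b(g)\,\partial_{a-b}(g'),\qquad \partial_a\partial_b=\binom{a+b}{a}\partial_{a+b}.
\]
We identify $D$ with $\bigoplus_{a\geq0}\F\partial_a$, and we call $a$ the \emph{weight} of $\partial_a$. Since $D$ is connected and finite-dimensional in each weight, the modules below have minimal graded free resolutions with finitely many generators of each weight.

\subsection{Poincar\'e Series}

For a graded $D$-module $M$, the Poincar\'e series is $\sum_{i,w}\dim\Tor_i^D(M,\F)_w\,z^iu^w$. Let $\cT_j$ be the Poincar\'e series of $D/D_{\geq j}$. Thus $\cT_j=\sum c_{i,w}z^iu^w$ and $\cT_1=\sum b_{i,w}z^iu^w$. For $p>0$ and $s\geq0$, put
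\[
\Pi_s=\prod_{r>s}\frac{1+zu^{p^r}}{1-z^2u^{p^r}} .
\]

\begin{lemma}\label{lem:series}
Let $j\geq1$. If $p=0$, then $\cT_j=1+zu^j$. If $p>0$, then
\[
\cT_1=(1+zu)\,\Pi_0,\qquad \cT_j=1+\sum_{s\in\Sigma}\left(zu^{j_s}+z^2u^{j_{s+1}}\right)\Pi_s .
\]
\end{lemma}

The series $\cT_1$ is the classical Poincar\'e series of the cohomology of the additive group \cite{CPSK}. The series $\cT_j-1$ occur in the work of Raicu and VandeBogert \cite{RV}, as generating functions for the stable cohomology of hook Schur functors. We include a direct proof of the form we need.

\begin{proof}
If $p=0$, then $D=\F[\partial_1]$ and the claim is clear. Let $p>0$ and $\xi_r=\partial_{p^r}$. By Lucas' theorem, $D=\bigotimes_{r\geq0}\F[\xi_r]/(\xi_r^p)$, and $\partial_N$ is a nonzero multiple of $\prod_r\xi_r^{a_r}$, where the $a_r$ are the digits of $N$. For $0<v<p$, the module $\F[\xi_r]/(\xi_r^v)$ has a periodic resolution over $\F[\xi_r]/(\xi_r^p)$, with Poincar\'e series
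\[
\frac{1+zu^{vp^r}}{1-z^2u^{p^{r+1}}}.
\]
Taking $v=1$ and tensoring over all $r$ gives $\cT_1$.

Now let $s\in\Sigma$, and let $a$ be the digit of $j_s$ in position $s$. Then $0<a<p$ and $j_{s+1}=j_s+(p-a)p^s$. Consider
\[
0\to D_{\geq j_{s+1}}\to D_{\geq j_s}\to Q_s\to0 .
\]
The module $Q_s$ is generated by $\partial_{j_s}$ and has annihilator $(\xi_s^{p-a},\xi_{s+1},\xi_{s+2},\ldots)$. Tensoring periodic resolutions again, its Poincar\'e series is $(u^{j_s}+zu^{j_{s+1}})\Pi_s$.

The sequence is also graded by the exponent of $\xi_s$. The ideal $D_{\geq j_{s+1}}$ is extended from the subalgebra generated by the $\xi_r$ with $r>s$, over which $D$ is free. So its Tor groups have $\xi_s$-degree $0$. Those of $Q_s$ have $\xi_s$-degree at least $a>0$. The connecting maps therefore vanish, and Poincar\'e series add along the sequence. Since $j_0=j$ and $j_s\to\infty$, the Poincar\'e series of $D_{\geq j}$ is the sum of those of the $Q_s$. Multiplying by $z$ and adding $1$ gives $\cT_j$.
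\end{proof}

The next two lemmas extract the information needed for depth and for regularity.

\begin{lemma}\label{lem:digits}
Let $p>0$ and $N\geq0$. The minimum of $N-w+i$, over the monomials $z^iu^w$ occurring in $\Pi_s$ with $w\leq N$, is $\delta_s(N)$. Moreover, for every $p\geq0$,
\begin{equation}\label{eq:delta}
\min\{N-w+i\mid b_{i,w}\neq0,\ w\leq N\}=\delta(N).
\end{equation}
\end{lemma}

\begin{proof}
Put $\phi(a)=\max(2a-1,0)$. In the factor of $\Pi_s$ indexed by $r$, the least exponent of $z$ that accompanies $u^{ap^r}$ is $\phi(a)$. We must therefore minimize the cost $\alpha+\sum_{r>s}\phi(\alpha_r)$ over all expressions $N=\alpha+\sum_{r>s}\alpha_rp^r$ in nonnegative integers.

If $\alpha\geq p^{s+1}$, subtract $p^{s+1}$ from $\alpha$ and add $1$ to $\alpha_{s+1}$. The cost changes by at most $2-p^{s+1}\leq0$. If $\alpha_r\geq p$, subtract $p$ from $\alpha_r$ and add $1$ to $\alpha_{r+1}$. The cost changes by at most $2-(2p-1)<0$. Each move lowers $\alpha+\sum\alpha_r$, so the process stops. When it stops, the $\alpha_r$ are the digits of $N$ in positions $r>s$, and the cost is $\delta_s(N)$.

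Multiplication by $zu$ increases $w$ and does not change $i-w$. So the factor $1+zu$ of $\cT_1$ does not affect the minimum, and \eqref{eq:delta} follows, also for $p=0$.
\end{proof}

\begin{lemma}\label{lem:top}
Let $p>0$, $j\geq1$ and $N\geq j$. Let $\rho_j(N)$ be the largest $i$ such that $z^iu^w$ occurs in $\cT_j$ for some $w\leq N$.
\begin{enumerate}
\item If $p\nmid j$, then $\rho_j(N)$ is the number of integers in $[j,N]$ congruent to $0$ or $j$ modulo $p$.
\item If $p\mid j$, then $\rho_j(N)\leq1+\lfloor (N-j)/p\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\tau_1<\tau_2<\cdots$ be the integers $\geq j$ congruent to $0$ or $j$. Then $\tau_1=j$, $\tau_2=j_1$ and $\tau_{i+2}=\tau_i+p$. The summand $s=0$ in Lemma \ref{lem:series} contains
\[
\frac{zu^{j}+z^2u^{j_1}}{1-z^2u^p}=\sum_{i\geq1}z^iu^{\tau_i}.
\]
Conversely, every monomial $z^iu^w$ of $\cT_j-1$ has $w\geq\tau_i$. Indeed, this holds for $zu^{j_s}$ and $z^2u^{j_{s+1}}$, and it is preserved under multiplication by $zu^{p^r}$ or $z^2u^{p^r}$ with $r\geq1$.

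(2) Here $0\notin\Sigma$. For $s\in\Sigma$, the monomials $zu^{j_s}$ and $z^2u^{j_{s+1}}$ satisfy $w\geq j+p(i-1)$. This is preserved under multiplication by $zu^{p^r}$ or $z^2u^{p^r}$ with $r\geq2$, because $p^r\geq2p$.
\end{proof}

\subsection{The Complex of a Divided Power Module}

Let $G_\bullet$ be the minimal graded free resolution of $\F$ over $D$. Choose a homogeneous basis $\Gamma_i$ of $G_i$, and write $|\gamma|$ for the weight of $\gamma\in\Gamma_i$. By minimality, the differential has the form
\[
\gamma'\longmapsto\sum_{\gamma\in\Gamma_i,\ |\gamma|<|\gamma'|}\kappa_{\gamma'\gamma}\,\partial_{|\gamma'|-|\gamma|}\,\gamma
\qquad(\gamma'\in\Gamma_{i+1},\ \kappa_{\gamma'\gamma}\in\F).
\]
Let $M=\bigoplus_eM_e$ be a $D$-module with $\partial_aM_e\subseteq M_{e-a}$ and $M_e=0$ for $e<0$. Define a complex $C_e(M)$ by
\[
C^i_e(M)=\bigoplus_{\gamma\in\Gamma_i}M_{e-|\gamma|},\qquad
(v_\gamma)_\gamma\longmapsto\Big(\sum_\gamma\kappa_{\gamma'\gamma}\,\partial_{|\gamma'|-|\gamma|}\,v_\gamma\Big)_{\gamma'} .
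\]
This is a graded piece of $\Hom_D(G_\bullet,M)$. It has finitely many nonzero summands, since $|\gamma|\geq i$ for $\gamma\in\Gamma_i$. The functor $M\mapsto C_e(M)$ is exact.

\begin{lemma}\label{lem:C}
Grade $\F[t]$, and its $D$-submodule $\F[t]_{<j}$ of polynomials of degree less than $j$, by degree.
\begin{enumerate}
\item The complex $C_e(\F[t])$ is exact for $e>0$, and $C_0(\F[t])$ is $\F$ in cohomological degree $0$.
\item We have $\dim H^i\big(C_e(\F[t]_{<j})\big)=c_{i,e}$.
\item If $M=M_{e_0}$, then $C_e(M)$ has zero differential and $C_e^i(M)=M^{\oplus b_{i,e-e_0}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairing $(\partial,g)\mapsto(\partial g)(0)$ identifies the $D$-modules $\F[t]$ and $\F[t]_{<j}$ with the graded duals of $D$ and $D/D_{\geq j}$. So the complexes in (1) and (2) are the $\F$-duals of the weight $e$ strands of $G_\bullet$ and $G_\bullet\otimes_DD/D_{\geq j}$. Part (3) is immediate from the definition.
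\end{proof}

\section{Resolution of Shifted Specht Ideals}\label{sec:res}

Fix an admissible triple $(n,k,d)$, and note that $d+k-1\leq n$. For $e\leq d$, define
\[
J_e=\sum_{i=0}^jt^i\,(y)^{(e-i)}\subseteq S,\qquad B_e=S/J_e,\qquad \fa_e=J_e\cap R .
\]
For $e\leq 0$ we have $J_e=S$. For $e\geq0$, the ideal $J_e$ is generated by the products of $e$ members of the list $y_1,\ldots,y_n,t,\ldots,t$, in which $t$ appears $j$ times. In particular, it is a monomial ideal in the variables $y_1,\ldots,y_n,t$.

\begin{lemma}\label{lem:J}
Let $e\leq d$.
\begin{enumerate}
\item For all $a\geq0$ we have $\partial_aJ_e\subseteq J_{e-a}$.
\item If $e\geq0$, then $\fa_e=\fa(n,e',e)$, where $e'=\max(e-j,0)$. In particular, $\fa_d=\fa(n,k,d)$.
\item For $l\geq0$, the coefficients of $t^l$ in the elements of $J_e\subseteq R[t]$ of $t$-degree at most $l$ form the ideal $\fa_{e-l}$.
\end{enumerate}
\end{lemma}

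\begin{proof}
All three claims are trivial for $e\leq0$, so let $e\geq1$.

(1) If $g$ is a product of $e$ members of the list, then $\partial_bg$ is a signed sum of its subproducts of length $e-b$. Hence $\partial_bg\in J_{e-b}\subseteq J_{e-a}$ for $b\leq a$. Now apply the Leibniz rule.

(2) For $j=0$ this is \eqref{eq:contract} together with Fact \ref{fact:dec}. Let $j\geq1$. Setting $t=0$ shows that $\fa_e\subseteq\fm^{(e)}$. If $e'\geq1$, we also have $J_e\subseteq(y)^{(e')}$. By \eqref{eq:contract} and Fact \ref{fact:dec}, it follows that $\fa_e\subseteq\fa(n,e',e)$. Conversely, a generator \eqref{eq:gens} of $\fa(n,e',e)$ is a product of $e'$ factors $y_a-y_b$ and $e-e'\leq j$ factors $y_a+t$, with all indices distinct. Expanding the product shows that it lies in $J_e$.

(3) If $g\in J_e$ has $t$-degree at most $l$, then its coefficient of $t^l$ is $\partial_lg$, which lies in $\fa_{e-l}$ by (1). The converse is clear for $l=0$. For $l\geq e$, use $t^{l-e}y_1\cdots y_e\in J_e$.

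Suppose that $0<l<e$. By (2), the ideal $\fa_{e-l}$ is generated by polynomials $g$ of the form \eqref{eq:gens}, of degree $e-l$, with at most $k-1$ differences and at most $j$ single variables. Such a $g$ involves at most $e-l+k-1\leq n-l$ indices. Choose $l$ further indices $a_1,\ldots,a_l$. Expanding as in (2) shows that $g\,y_{a_1}\cdots y_{a_l}\in J_e$. This polynomial has $t$-degree $l$ and leading coefficient $\pm g$.
\end{proof}

Each $B_e$ is a finitely generated $R$-module, because $J_e$ contains a monic polynomial in $t$. By Lemma \ref{lem:J}(1),
\[
B=\bigoplus_{e\leq d}B_e(e-d)
\]
is a $D$-module. The twists make each $\partial_a$ a degree zero map of graded $R$-modules. So $C=C_d(B)$ is a bounded complex of finitely generated graded $R$-modules, with
\[
C^i=\bigoplus_{w=0}^{d-1}B_{d-w}(-w)^{\oplus b_{i,w}} .
\]

\begin{proposition}\label{prop:res}
The sequence $0\to R/\fa(n,k,d)\to C^0\to C^1\to\cdots$ is exact.
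\end{proposition}

\begin{proof}
Let $F_lB_e$ be the image in $B_e$ of the elements of $R[t]$ of $t$-degree at most $l$, with $F_lB_e=0$ for $l<0$. By Lemma \ref{lem:J}(3),
\[
F_lB_e/F_{l-1}B_e=(R/\fa_{e-l})\,t^l\qquad(l\geq0).
\]
Let $B^{\langle v\rangle}$ be the $D$-submodule of $B$ whose component of index $e$ is $F_{v+e-d}B_e$. Then $B^{\langle-1\rangle}=0$ and $B^{\langle d-1\rangle}=B$.

The component of index $d-w$ of $B^{\langle v\rangle}/B^{\langle v-1\rangle}$ is $(R/\fa_{d-v})\,t^{v-w}$ for $0\leq w\leq v$, and is zero for $w>v$. The coefficient ring does not depend on $w$, and $D$ acts only on the powers of $t$. Therefore
\[
C_d\big(B^{\langle v\rangle}/B^{\langle v-1\rangle}\big)\cong (R/\fa_{d-v})(-v)\otimes_\F C_v(\F[t]).
\]
By Lemma \ref{lem:C}(1), this complex is exact for $v>0$. Hence the inclusion into $C$ of $C_d(B^{\langle0\rangle})$, which is $R/\fa_d$ in cohomological degree $0$, is a quasi-isomorphism.
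\end{proof}

\begin{example}
Let $d=k\geq2$, so that $B_e=Y_e$ for $e\geq1$. If $p=0$ or $p\geq k$, then only the terms $1+zu$ of $\cT_1$ have weight less than $k$, and the resolution is
\[
0\to R/\fa(n,k,k)\to Y_k\xrightarrow{\ \partial_1\ }Y_{k-1}(-1)\to0 .
\]
The depth lemma gives $\depth R/\fa(n,k,k)=k$, which recovers the perfection statement of \cite[Theorem 1.2]{MW}. For $p=2$ and $k=3$, the resolution is instead
\[
0\to R/\fa(n,3,3)\to Y_3\xrightarrow{(\partial_1,\partial_2)}Y_2(-1)\oplus Y_1(-2)\xrightarrow{(\partial_1\ \ 0)}Y_1(-2)\to0 .
\]
The one-dimensional summand $Y_1(-2)$ of $C^1$ is what lowers the depth to $2$.
\end{example}

\section{Local Cohomology of Specht and Specht-Monomial Ideals}\label{sec:proofs}

By local duality, $\depth M$ is the least $m$ with $K^m(M)\neq0$, and $\reg M$ is the largest value of $m-a$ with $K^m(M)_a\neq0$. Both can be read off from the factors of a filtration of $K^m(M)$, and so can the support of $K^m(M)$. In the first three subsections we assume Theorem \ref{thm:LC}. Its proof, in the last subsection, is independent of them.

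\subsection{Proof of Theorems \ref{thm:shifted} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:shifted}]
(1) By Theorem \ref{thm:LC}, $K^m(A)\neq0$ if and only if one of the following holds for some $i$ and $w$:
\begin{align}
m&=k-w+i,& b_{i,w}&\neq0,& w&\leq k-1;\label{eq:Yterms}\\
m&=d-1-w+i,& c_{i,w}&\neq0,& w&\leq d-1.\label{eq:Zterms}
\end{align}
By \eqref{eq:delta}, the least $m$ in \eqref{eq:Yterms} is $1+\delta(k-1)$. Case \eqref{eq:Zterms} occurs only for $j\geq1$, and we go through the terms of $\cT_j$ in Lemma \ref{lem:series}, all of which have nonnegative coefficients. The term $1$ gives $m=d-1\geq k\geq1+\delta(k-1)$, so it may be ignored. By Lemma \ref{lem:digits}, the least values of $m$ coming from $zu^{j_s}\Pi_s$ and from $z^2u^{j_{s+1}}\Pi_s$ are $1+\delta_s(d-1-j_s)$ and $2+\delta_s(d-1-j_{s+1})$.

(2) By Lemma \ref{lem:YZ}, both $\omega(Y_f)(d-f)$ and $\omega(Z_f)(d-1-f)$ have initial degree $f+1-d$. They occur in $K^m(A)$ with $m=f+i$. Hence $\reg A-(d-1)$ is the largest $i$ that occurs in \eqref{eq:Yterms} or \eqref{eq:Zterms}. By Lemma \ref{lem:top}, the largest $i$ in \eqref{eq:Yterms} is
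\[
\rho_1(k-1)=\left\lfloor\frac{k-1}p\right\rfloor+\left\lceil\frac{k-1}p\right\rceil .
\]
If $p\nmid j$, the largest $i$ in \eqref{eq:Zterms} is
\[
\rho_j(d-1)=\left\lfloor\frac{d-1}p\right\rfloor-\left\lfloor\frac jp\right\rfloor+\left\lceil\frac kp\right\rceil\geq\rho_1(k-1),
\]
which gives the formula. If $p\mid j$, then every $i$ in \eqref{eq:Zterms} is at most $1+\lfloor(k-1)/p\rfloor$, and this is at most $\rho_1(k-1)$ because $k\geq2$. In this case $\lfloor(k-1)/p\rfloor=\lfloor(d-1)/p\rfloor-j/p$, and the formula follows again.

(3) Recall that a module is sequentially Cohen--Macaulay if the quotients of its filtration by dimension of support are Cohen--Macaulay. If $d\leq k+1$, then $A$ is unmixed of dimension $k$ by Fact \ref{fact:dec}, so the first two conditions are equivalent. If $d\geq k+2$, that filtration is $0\subset L\subset A$, where $L=\fm^{(d)}A$ has dimension $k$ and $A/L=Z_{d-1}$ is Cohen--Macaulay of dimension $d-1>k$. Then $H^i_\fm(L)\cong H^i_\fm(A)$ for $i\leq k$, so $L$ is Cohen--Macaulay if and only if $\depth A=k$.

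If $p=0$, then \eqref{eq:Yterms}, \eqref{eq:Zterms} and Lemma \ref{lem:series} give $\depth A=k$. Let $p>0$, and let $\pi=(j+1)\cdots(d-1)$ be the product in the statement. There are three cases.

Suppose that $p\nmid\pi$. Then $k-1<p$, and every $j_s>j$ exceeds $d-1$, since it is a multiple of $p$. So each finite number in (1) has the form $1+\delta_s(k-1)=k$, and $\depth A=k$.

Suppose that $p\mid\pi$ and $p\mid j$. Then $k-1\geq p$, and $\depth A\leq1+\delta(k-1)<k$.

Suppose that $p\mid\pi$ and $p\nmid j$. Then $j<j_1\leq d-1$. The largest $s$ with $j_s=j_1$ lies in $\Sigma$, and
\[
\depth A\leq1+\delta_s(d-1-j_1)\leq d-j_1<k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The triple $(n+1,k+1,k+1)$ is admissible, with $j=0$ and $\Sigma=\emptyset$. Apply parts (1) and (2) of Theorem \ref{thm:shifted}, and the Auslander--Buchsbaum formula.
\end{proof}

\subsection{Proof of Proposition \ref{prop:geom}}

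\begin{proof}
Put $k=n-h+1$. Then $(n,k,k)$ is admissible, and by Fact \ref{fact:dec} the coordinate ring of $X_{n,h}$ is $A=R/\fa(n,k,k)$. Let $\fp$ be a point of $X_{n,h}$, and let $h+l$ be the largest size of a set $H$ with $P_H\subseteq\fp$. Then $0\leq l\leq k-1$. By Lemma \ref{lem:YZ}, $\fp$ lies in the support of $\omega(Y_{k-w})$ if and only if $w\leq l$. So Theorem \ref{thm:LC} and \eqref{eq:delta} give
\[
\min\{m\mid K^m(A)_\fp\neq0\}=\min\{k-w+i\mid b_{i,w}\neq0,\ w\leq l\}=k-l+\delta(l).
\]
Thus $\pd_{R_\fp}A_\fp=n-k+l-\delta(l)$. Every minimal prime of $\fa(n,k,k)$ has height $n-k$, so the Auslander--Buchsbaum formula gives $\dim A_\fp-\depth A_\fp=l-\delta(l)$. This proves (2), and (1) is the case $\fp=\fm$.

By (2), $A_\fp$ fails to be Cohen--Macaulay exactly when $0<p\leq l$. In that case $\fp$ contains some $P_H$ with $|H|=h+p$. The localization of $A$ at $P_H$ has dimension $p\geq2$ and depth $\delta(p)=1$. So $A_\fp$ does not satisfy $(S_2)$, which proves (3).
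\end{proof}

\subsection{Proof of Theorem \ref{thm:SM}}

\begin{proof}
Let $A=R/\fa(n,k,k)$ and $A'=R/\fa(n,k,k+1)$. Fact \ref{fact:dec} gives an exact sequence
\begin{equation}\label{eq:MV}
0\to A'\to A\oplus Z_k\to R/I(n,k)\to0 .
\end{equation}
For $A'$ we have $j=1$, so $c_{i,w}=b_{i,w}$. By Theorem \ref{thm:LC}, the factors of $K^m(A)$ are the $\omega(Y_{k-w})(w)$ with $0\leq w<k$. The factors of $K^m(A')$ are the $\omega(Y_{k-w})(w+1)$ with $0\leq w<k$, and the $\omega(Z_{k-w})(w)$ with $0\leq w\leq k$. In each case the multiplicity is $b_{m-k+w,w}$. By \eqref{eq:delta}, the first two terms of \eqref{eq:MV} have depth at least $\delta(k)$. Hence $\depth R/I(n,k)\geq\delta(k)-1$.

Now take $m=\delta(k)$, and let $w$ be the largest integer with $w\leq k$ and $b_{m-k+w,w}\neq0$. It exists by \eqref{eq:delta}. Moreover $w\geq1$: if $b_{m-k,0}\neq0$ then $m=k$, and $b_{1,1}=1$. By Lemma \ref{lem:YZ}, $K^m(A')$ is nonzero in degree $-w$, whereas $K^m(A\oplus Z_k)$ is concentrated in degrees at least $1-w$. The exact sequence
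\[
K^m(A\oplus Z_k)\to K^m(A')\to K^{m-1}(R/I(n,k))
\]
shows that its last term is nonzero. So $\depth R/I(n,k)=\delta(k)-1$.

In particular, $\fm$ is associated to $I(n,k)$ if and only if $\delta(k)=1$, that is, if and only if $k$ is $1$ or a power of $p$. We find the other associated primes by induction on $k$. The ideal $I(n,1)$ is $\fm$-primary, so let $k\geq2$. Associated primes are homogeneous, so each one other than $\fm$ omits a variable. By symmetry it suffices to find those that omit $x_n$.

After inverting $x_n$, the ideal $\fm^{(k+1)}$ is generated by the square-free monomials of degree $k$ in $x_1,\ldots,x_{n-1}$. Modulo these monomials, a generator of $\fa(n,k,k)$ that does not involve $x_n$ vanishes, and a generator $(x_n-x_i)g$ becomes $x_ng$. Every generator $g$ of $\fa(n-1,k-1,k-1)$ arises in this way, since $n-1>2(k-1)$. Therefore
\[
I(n,k)\,R[x_n^{-1}]=I(n-1,k-1)\,R[x_n^{-1}].
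\]
By induction, the associated primes of $I(n,k)$ that omit $x_n$ are generated by $n-k+l$ of the variables $x_1,\ldots,x_{n-1}$, where $1\leq l\leq k-1$ and $l$ is $1$ or a power of $p$.
\end{proof}

\begin{example}
The ideal $\fm$ is the only embedded prime of $I(5,2)$ when $p=2$, and of $I(7,3)$ when $p=3$. This agrees with the examples given in \cite{MW}. The same paper reports a Macaulay2 computation showing that $\fa(10,5,5)$ is not perfect when $p=3$. By Theorem \ref{thm:main}, its quotient ring, which has dimension $5$, has depth $3$ and regularity $7$.
\end{example}

\subsection{Proof of Theorem \ref{thm:LC}}

We filter the complex $C=C_d(B)$ of Section \ref{sec:res} a second time, now according to supports. For $0\leq f\leq d$, define $U^f,V^f\subseteq B$ by
\[
U^f_e=t^{\max(e-f,0)}B_e,\qquad V^f_e=t^{\max(e-f-1,0)}B_e\qquad\text{if } e-f\leq j,
\]
and $U^f_e=V^f_e=0$ if $e-f>j$. These are $D$-submodules, because $\partial_a(t^iS)\subseteq t^{\max(i-a,0)}S$. Since $t^e\in J_e$ for $0\leq e\leq j$, we have $U^0=0$. Thus
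\begin{equation}\label{eq:chain}
0=U^0\subseteq V^0\subseteq U^1\subseteq V^1\subseteq\cdots\subseteq V^{d-1}\subseteq U^d=B .
\end{equation}
We write $M[-i]$ for a module $M$ placed in cohomological degree $i$.

\begin{lemma}\label{lem:layers}
We have $U^f=V^{f-1}$ for $f>k$. Up to quasi-isomorphism of complexes of graded $R$-modules,
\begin{align*}
C_d(U^f/V^{f-1})&\simeq\bigoplus_iY_f(f-d)^{\oplus b_{i,k-f}}[-i]&&(1\leq f\leq k),\\
C_d(V^f/U^f)&\simeq\bigoplus_iZ_f(f+1-d)^{\oplus c_{i,d-1-f}}[-i]&&(0\leq f\leq d-1).
\end{align*}
\end{lemma}

\begin{proof}
Since $J_e$ is a monomial ideal in $y_1,\ldots,y_n,t$, its generators show that
\begin{equation}\label{eq:colon}
(J_e:t^j)=(y)^{(e-j)},\qquad (J_e:t^l)+(t)=(y)^{(e-l)}+(t)\quad(0\leq l<j).
\end{equation}

The modules $U^f$ and $V^{f-1}$ differ only at the index $e=f+j$, and this index is at most $d$ only when $f\leq k$. By \eqref{eq:colon}, the quotient there is $t^jB_{f+j}\cong Y_f(-j)$. With the twist in the definition of $B$, it is $Y_f(f-d)$. The first formula now follows from Lemma \ref{lem:C}(3).

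The quotient $V^f/U^f$ is concentrated in the indices $e=f+1+l$ with $0\leq l<j$. By \eqref{eq:colon}, its component at such an index $e\leq d$ is
\[
t^lB_e/t^{l+1}B_e=\big(S/((y)^{(f+1)}+(t))\big)\,t^l=Z_f\,t^l .
\]
With the twist, this is $Z_f(f+1-d)$. Its elements are represented by $rt^l$ with $r\in R$, so $D$ acts only on the powers of $t$. Therefore
\[
C_d(V^f/U^f)\cong Z_f(f+1-d)\otimes_\F C_{d-1-f}(\F[t]_{<j}).
\]
A complex of vector spaces is homotopy equivalent to its cohomology, so the second formula follows from Lemma \ref{lem:C}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LC}]
Extend $K^m=\Ext_R^{n-m}(-,R(-n))$ to bounded complexes, so that $K^m(M[-i])=K^{m-i}(M)$. By Proposition \ref{prop:res}, we have $K^m(R/\fa(n,k,d))\cong K^m(C)$.

Applying the exact functor $C_d$ to \eqref{eq:chain} gives a finite filtration of $C$ by subcomplexes. By Lemmas \ref{lem:layers} and \ref{lem:YZ}, the modules obtained by applying $K^m$ to its layers are exactly the modules listed in the theorem. It remains to show that no cancellation occurs between layers.

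From the bottom up, the layers are built from the modules
\[
Z_0,\ Y_1,\ Z_1,\ Y_2,\ Z_2,\ \ldots,
\]
with the $Y_f$ for $f>k$ left out. We claim that if $M$ is in this list, then no associated prime of $\omega(M)$ lies in the support of an earlier member. Let $f=\dim M$. Every associated prime of $\omega(M)$ has dimension $f$. Every earlier member has smaller dimension, with the single exception that $Y_f$ precedes $Z_f$. In that case, the $f$-dimensional primes in the support of $Y_f$ are of the form $P_H$ and contain no variable. The associated primes of $\omega(Z_f)$ are generated by $n-f\geq1$ variables. This proves the claim.

Let $C'\subseteq C''$ be consecutive terms of the filtration. Suppose that the layer $Q=C''/C'$ is built from $M$, and consider the long exact sequence
\[
K^{m+1}(C')\to K^m(Q)\to K^m(C'')\to K^m(C')\to K^{m-1}(Q).
\]
Each $K^i(Q)$ is a direct sum of twists of $\omega(M)$. By the claim, $C'$ becomes exact after localizing at any associated prime of $\omega(M)$, so each $K^i(C')$ vanishes there. The image of a connecting map is thus a submodule of some $K^i(Q)$ that vanishes at every associated prime of $K^i(Q)$. Such a submodule is zero. We obtain short exact sequences
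\[
0\to K^m(Q)\to K^m(C'')\to K^m(C')\to0
\]
for all $m$. The theorem follows by induction along the filtration.
\end{proof}

\end{document}
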